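\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NR}{N_{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Real zeros of random log-concave polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the real zeros of $\sum_{j=0}^n a_j^{\beta}z^j$, where $(a_j)$ is a uniformly chosen log-concave sequence in $[0,1]^{n+1}$. For $1\le\beta=o(n^2)$, their number is asymptotic to $\frac1\pi\sqrt{4\beta-3}\,\log(n/\sqrt\beta)$, in mean and in probability. Without the log-concavity constraint, and for $1\le\beta\le n$, it is asymptotic to $\frac23\log\beta+\frac1\pi\log(n/\beta)$. This determines, with their constants, the orders of growth asked for by Feldheim and Sen. In particular, their beta model has about $\frac1\pi\sqrt n\log n$ real zeros.
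\end{abstract}

\section*{Introduction}

A sequence of positive numbers $a_0,\dots,a_n$ is log-concave if $a_{j-1}a_{j+1}\le a_j^2$ for $0<j<n$. Let $U_0,\dots,U_n$ be independent and uniform on $[0,1]$, and let $(a_0,\dots,a_n)$ have the law of $(U_0,\dots,U_n)$ conditioned to be log-concave. Given $\beta=\beta_n\ge1$, we study the random polynomials
\[
P_n(z)=\sum_{j=0}^n a_j^{\beta}z^j,\qquad Q_n(z)=\sum_{j=0}^n U_j^{\beta}z^j .
\]
Feldheim and Sen \cite{FS} introduced them for $\beta=n^\alpha$ and found the limiting distribution of their complex zeros. They call $P_n$ the \emph{uniform model} when $\beta=1$ and the \emph{beta model} when $\beta=n$.

We write $\NR$ for the number of real zeros, counted with multiplicity. A real-rooted polynomial with positive coefficients has log-concave coefficients. In the other direction, the inequalities $4a_{j-1}a_{j+1}<a_j^2$ force all the zeros to be real \cite{Ku}. This leads to the following question.
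\begin{center}
How many real zeros does log-concavity typically produce?
\end{center}
Problem 1 of \cite{FS} makes it precise, for $\beta=n^\alpha$ with $0\le\alpha\le1$. It asks for the order of $\NR(P_n)$ in expectation and with high probability, for a comparison of $\E\NR(P_n)$ with $\E\NR(Q_n)$, and whether $\NR(Q_n)$ has order $\log n$ with high probability when $\alpha>0$. Feldheim and Sen predict that $\E\NR(P_n)\ge cn^{\alpha/2}$ for $\alpha>0$, and that $\E\NR(P_n)$ has order $\log n$ for $\alpha=0$. We know of no earlier estimate for $\NR(P_n)$. For the unconditioned model, S\"oze \cite{So} gives $\E\NR(Q_n)\le C\log n$, and Ibragimov and Maslova \cite{IM} give $\E\NR(Q_n)\sim\frac1\pi\log n$ when $\beta=1$.

Our main result is a law of large numbers for $\NR(P_n)$.

\begin{thm}\label{thmP}
Suppose that $\beta\ge1$ and $\beta/n^2\to0$. Then
\[
\frac{\NR(P_n)}{\sqrt{4\beta-3}\;\log(n/\sqrt\beta)}\longrightarrow\frac1\pi\qquad\text{in }L^2 .
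\]
\end{thm}

The second result is its counterpart for independent coefficients.

\begin{thm}\label{thmQ}
Suppose that $1\le\beta\le n$. Then
\[
\E\Big|\NR(Q_n)-\frac23\log\beta-\frac1\pi\log\frac n\beta\Big|=o(\log n).
\]
\end{thm}

For $\beta=n^\alpha$, the following asymptotics therefore hold both in expectation and in probability:
\[
\NR(P_n)\sim\begin{cases}\dfrac1\pi\log n,&\alpha=0,\\[2mm] \dfrac{2-\alpha}{\pi}\,n^{\alpha/2}\log n,&0<\alpha<2,\end{cases}
\qquad
\NR(Q_n)\sim\Big(\frac{2\alpha}3+\frac{1-\alpha}\pi\Big)\log n,\quad 0\le\alpha\le1 .
\]
Both predictions of \cite{FS} follow, and for $\alpha>0$ the true order exceeds the predicted lower bound by a factor $\log n$. For $0<\alpha\le1$, conditioning multiplies the expected number of real zeros by a factor of order $n^{\alpha/2}$. For $\alpha=0$, the ratio of the two expectations tends to $1$. In that case we do not determine the sign of their difference, which is $o(\log n)$. This is the one point of the problem that remains open.

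\paragraph{An example: the beta model.}
Here is the picture behind the proof when $\beta=n$. Choose $x>0$ so that the largest term of $P_n(-x)$ has index $k$, with $\sqrt n\ll k\le n/2$. The moduli of the nearby terms form a Gaussian bell of width $k/\sqrt{2n}$. The alternating signs cancel the bell, and the sign of $P_n(-x)$ is decided by the fluctuations of the second differences of $\log a_j$. These produce about $\sqrt n/(\pi k)$ real zeros for each value of $k$. Summing over $\sqrt n\le k\le n/2$, and doubling by symmetry, gives $\frac1\pi\sqrt n\log n$. The logarithm thus comes from the two ends of the coefficient sequence.

\paragraph{About the proof.}
We cut the negative axis into random windows, whose endpoints are ratios of consecutive coefficients. An exact identity for alternating sums (Lemma \ref{identity}) removes the cancellation described above. It shows that, in each window, $P_n$ is close to a linear form in independent variables, so that it has a Gaussian limit. To pass from this limit to expectations, we need moment bounds for the number of zeros in a window. We get them by estimating the moments of the logarithm of the modulus of the normalized polynomial, and inserting these estimates in the Poincar\'e--Lelong formula.

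Gayet and Welschinger \cite{GW} and Ancona \cite{An} control real zeros of Gaussian objects by this combination of logarithmic moments and cutoff functions. Our moment estimate relies on a device of \cite{FS}, which is to resample three second differences in such a way that only one coefficient moves. Counting real zeros through local Gaussian limits is the method of \cite{IKM,FK}. Related asymptotics for independent coefficients with a variance profile are found in \cite{DNV,SM}.

For $Q_n$ there is a Gaussian range as well, and a second range in which a single term usually dominates. In the latter, the real zeros correspond to the edges of odd length of a random Newton polygon, as in the work of Kabluchko and Zaporozhets \cite{KZ}. The constant $\frac23$ is related to the count of vertices of random convex hulls by R\'enyi and Sulanke \cite{RS}.

\paragraph{Organization of the paper.}
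Section \ref{secmodel} contains general tools, the law of the coefficients and the identity for alternating sums. In Section \ref{secmoments} we estimate the logarithmic moments, linearize $P_n$, and bound the number of zeros in one window. Theorem \ref{thmP} is proved in Section \ref{secP} and Theorem \ref{thmQ} in Section \ref{secQ}.

\section{Random log-concave polynomials}\label{secmodel}

\subsection{Background}

The letters $c,C$ denote positive absolute constants, $\|\cdot\|_p$ is the norm of $L^p(\Prob)$, and $D_r=\{|\zeta|\le r\}$. Let $\Phi$ be a random function, holomorphic near $D_{2r}$. Jensen's formula and the mean value inequality give
\begin{equation}\label{jensen}
\#\{\text{zeros of $\Phi$ in }D_r\}\le\log_2\frac{\sup_{D_{2r}}|\Phi|}{|\Phi(0)|},\qquad
\E\sup_{D_r}|\Phi|\le4\sup_{\zeta\in D_{2r}}\E|\Phi(\zeta)| .
\end{equation}
We call a holomorphic function \emph{real} if it is real on the real axis. The next lemma is standard; compare \cite{IKM}.

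\begin{lemma}\label{gauss}
Let $L_n=\sum_ju_{n,j}\eta_{n,j}$ be finite sums, where the $u_{n,j}$ are deterministic real holomorphic functions on $\{|\zeta|<r\}$ and, for each $n$, the $\eta_{n,j}$ are independent, real and centered. Assume that $\E|L_n(\zeta)|^2$ is uniformly bounded and that, for real $x,y$,
\[
\sum_j\E|u_{n,j}(x)\eta_{n,j}|^3\to0,\qquad \E L_n(x)L_n(y)\to K(x,y),\qquad K(x,x)>0 .
\]
Let $\Phi_n$ be random real holomorphic functions and $\ell_n$ random numbers such that, in probability, $\Phi_n-L_n\to0$ locally uniformly and $\ell_n\to\ell\in(0,r)$. Then the number of zeros of $\Phi_n$ in $(0,\ell_n]$ converges in law to a variable with mean
\begin{equation}\label{kacrice}
\frac1\pi\int_0^\ell\sqrt{\partial_x\partial_y\log K(x,y)\big|_{y=x}}\;dx .
\end{equation}
If $(L_n',\Phi_n',\ell_n')$ is a second such sequence, built on the same $\eta_{n,j}$, and $\E L_n(x)L_n'(y)\to0$ for all real $x,y$, then the two numbers of zeros converge jointly to independent limits.
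\end{lemma}

\begin{proof}
By the mean value inequality and Montel's theorem, $(L_n)$ is tight for locally uniform convergence. Lyapunov's central limit theorem identifies the restriction of any limit to the real axis. Hence $L_n$ and $\Phi_n$ converge in law to a real holomorphic function that is centered Gaussian with covariance $K$ on the real axis. In the case of two sequences, the limits are jointly Gaussian and uncorrelated, hence independent.

Almost surely, the limit does not vanish at $0$ or $\ell$ and has no multiple real zero, by Bulinskaya's lemma \cite{AW}. A simple real zero stays real and simple under a small real holomorphic perturbation. So the number of zeros is locally constant at such a function, and it converges in law. Formula \eqref{kacrice} is the Kac--Rice formula in the form of \cite{EK}.
\end{proof}

We add up the contributions of the windows with the following observation. In its hypotheses, $n$ may run through any subsequence.

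\begin{lemma}\label{average}
Let $M_n\to\infty$. For each $n$, consider $O(M_n)$ random variables $X_{n,i}$, indexed by integers and uniformly bounded in $L^2$, and uniformly bounded numbers $e_{n,i}$. Let $B_n$ contain all but $o(M_n)$ of the indices. Suppose that, for all choices of $i_n,i_n'\in B_n$,
\[
\E X_{n,i_n}-e_{n,i_n}\to0,\qquad\text{and}\qquad \Cov(X_{n,i_n},X_{n,i_n'})\to0\quad\text{if }|i_n-i_n'|\to\infty .
\]
Then $\|\sum_i(X_{n,i}-e_{n,i})\|_2=o(M_n)$.
\end{lemma}

\begin{proof}
The mean of the sum is $o(M_n)$. The covariances tend to $0$ uniformly over the pairs $i,i'\in B_n$ with $|i-i'|\ge\sqrt{M_n}$. There are $o(M_n^2)$ other pairs, so the variance is $o(M_n^2)$.
\end{proof}

\subsection{The law of the coefficients}

Write $b_j=a_j^\beta$ and set
\[
t_j=\log\frac{b_j}{b_{j+1}}\quad(0\le j<n),\qquad d_j=t_j-t_{j-1}\ge0\quad(0<j<n).
\]
Let $R$ be the index of the largest coefficient. The following statement is Lemma 2.1 of \cite{FS}, written for second differences, together with Lemma 2.2 of the same paper.

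\begin{prop}[\cite{FS}]\label{law}
We have $\Prob(|R-n/2|\ge x)\le Cne^{-cx^2/n}$. Conditionally on a value $R\in\{1,\dots,n-1\}$, the vector $(d_j)$ has the law of
\[
\Big(\frac{2\beta E_j}{j(j+1)}\one_{j\le R}+\frac{2\beta E_j'}{(n-j)(n-j+1)}\one_{j\ge R}\Big)_{0<j<n},
\]
where the $E_j$ and $E_j'$ are independent exponential variables of mean $1$.
\end{prop}

Since $\NR(P_n)\le n$, the event $R\notin[n/3,2n/3]$ is negligible for Theorem \ref{thmP}. \emph{Until the end of Section \ref{secP}, we condition on an arbitrary value $R=R_n\in[n/3,2n/3]$.} The $d_j$ are then independent and have log-concave densities. Put $j^*=\min(j,n-j)$ and $\mu_j=\E d_j$. Proposition \ref{law} gives
\begin{equation}\label{basic}
\frac{\beta}{4(j^*)^2}\le\mu_j\le\frac{4\beta}{(j^*)^2},\qquad
\Var d_j\ge\frac{\mu_j^2}2,\qquad \|d_j\|_{32}\le C\mu_j,\qquad
\E e^{-\lambda d_j}\le\frac1{1+\lambda\mu_j}\quad(\lambda\ge0).
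\end{equation}
Moreover, $|\mu_{j+1}-\mu_j|\le C\mu_j/j^*$ unless $j\in\{R-1,R\}$.

\subsection{Local normalization and alternating sums}

All the real zeros of $P_n$ are negative, so we count the real zeros of $t\mapsto P_n(-e^t)$.

\begin{defn}\label{local}
For $0<k<n$, the \emph{width} at $k$ is $w_k=k^*/\sqrt\beta$, and the \emph{normalization} of $P_n$ at $k$ is
\[
F_k(\tau)=\frac{P_n(-e^{t_k+\tau})}{b_ke^{k(t_k+\tau)}}=\sum_{j=0}^n(-1)^jc_j(\tau),\qquad c_j(\tau)=e^{-V_j+(j-k)\tau}.
\]
\end{defn}

Summing the second differences twice, we find
\begin{equation}\label{V}
V_j=\sum_{l\in A_j}|j-l|\,d_l,\qquad A_j=\begin{cases}\{l:k<l<j\},&j>k,\\ \{l:j<l\le k\},&j\le k.\end{cases}
\end{equation}
Note that $V_j\ge0$, that $V_j$ does not involve $d_j$, and that $c_{j+1}/c_j=e^{t_k+\tau-t_j}$.

\begin{lemma}\label{identity}
Let $\sigma(z)=1/(1+e^{-z})$ and $|\operatorname{Im}\tau|\le1$. Put $\sigma_j=\sigma(t_j-t_k-\tau)$ for $0\le j<n$, and $\sigma_{-1}=0$, $\sigma_n=1$. Then
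\[
F_k(\tau)=\sum_{j=0}^n(-1)^jc_j(\tau)\,(\sigma_j-\sigma_{j-1}).
\]
\end{lemma}

\begin{proof}
Set $c_{n+1}=0$. Then $c_j(1-\sigma_j)=c_{j+1}\sigma_j$ for $0\le j\le n$. The difference of the two sides is therefore $\sum_j(-1)^j(c_{j+1}\sigma_j+c_j\sigma_{j-1})$, which telescopes to $0$.
\end{proof}

\section{Logarithmic moments and linearization}\label{secmoments}

In this section we fix $k$, write $w=w_k$ and $F=F_k$, and assume that $w\ge w_*$, where $w_*$ is a sufficiently large absolute constant. Let $h=\lfloor w/4\rfloor$. Since $w\le k^*$, \eqref{basic} gives
\begin{equation}\label{near}
\frac1{9w^2}\le\mu_l\le\frac{16}{w^2}\qquad\text{for }|l-k|\le2h .
\end{equation}
We use the three block sums
\[
\delta_-=t_k-t_{k-h},\qquad \delta_0=t_{k+h}-t_k,\qquad \delta_+=t_{k+2h}-t_{k+h}.
\]
If $\delta$ is any one of them, then
\begin{equation}\label{blocks}
\E\,w\delta\ge\frac1{40},\qquad \Var(w\delta)\le\frac Cw,\qquad \|w\delta\|_{32}+\|(w\delta)^{-1}\|_{32}\le C .
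\end{equation}
Only the negative moment needs a comment. We have $\E e^{-\lambda w\delta}\le(1+\frac{\lambda}{40h})^{-h}\le(1+\frac\lambda{1600})^{-40}$, and we integrate this bound against $\lambda^{31}\,d\lambda$.

\subsection{Logarithmic moments and a first bound on the zeros}

Let $\mathcal F$ be the $\sigma$-field generated by
\[
u=d_{k+1}+\tfrac12d_{k+2},\qquad v=d_{k+3}+\tfrac12d_{k+2},
\]
and by the $d_l$ with $l\notin\{k+1,k+2,k+3\}$. The block sums are $\mathcal F$-measurable, and so is $\rho=\frac12\min(\delta_-,\delta_+)$. Put $\widehat F(\tau)=e^{-2\tau}F(\tau)$.

\begin{prop}\label{logmoments}
For every $\mathcal F$-measurable complex random variable $\tau$ with $-\rho\le\operatorname{Re}\tau\le\delta_0+\rho$,
\[
\big\|\log|\widehat F(\tau)|\big\|_{16}\le C\log w .
\]
\end{prop}

\begin{proof}
We have $|c_{j+1}/c_j|\le e^{-\rho}$ for $j\ge k+2h$, and $|c_{j+1}/c_j|\ge e^{\rho}$ for $j\le k-h$. For $k-h\le j\le k+2h$ we have $|c_j|\le e^{2h(\delta_0+\rho)}$. Hence
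\[
|\widehat F(\tau)|\le(3h+1+2/\rho)\,e^{(2h+2)(\delta_0+\rho)} ,
\]
and \eqref{blocks} gives the required bound for the positive part of the logarithm.

For the negative part, let $y=d_{k+1}$. By \eqref{V}, $V_{k+2}=y$. For $j\ge k+3$, the variables $d_{k+1},d_{k+2},d_{k+3}$ contribute $(j-k-1)u+(j-k-3)v$ to $V_j$. For $j\le k+1$ they do not contribute. Thus
\[
(-1)^k\widehat F(\tau)=e^{-y}-Y,\qquad\text{with $Y$ measurable with respect to }\mathcal F .
\]
Each of the three variables has density at most $Cw^2e^{-cw^2x}$ at $x\ge0$, and their sum is $u+v$. So $(y,u,v)$ has density at most $Cw^6e^{-cw^2(u+v)}$, supported in $\{0\le y\le u,\ v\ge0\}$, and it is independent of the other $d_l$. For fixed $Y$, the set of $y\in[0,u]$ with $|e^{-y}-Y|\le\eta$ has length at most $2\eta e^u$. Therefore, for every $\eta>0$,
\[
\Prob\big(|\widehat F(\tau)|\le\eta\big)\le C\eta w^6\int_0^\infty\!\!\int_0^\infty e^{u-cw^2(u+v)}\,du\,dv\le Cw^2\eta .
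\]
Integrating this tail bound finishes the proof.
\end{proof}

\begin{cor}\label{crude}
Let $Z$ be the number of zeros of $F$ in $[0,\delta_0]$, and let $\nu_k$ be the number of complex zeros of $P_n$ in $\{|z|\le e^{t_k}\}$. Then
\[
\|Z\|_8\le C\log w,\qquad \|\nu_k-k\|_8\le Cw\log w .
\]
\end{cor}

\begin{proof}
Let $\Pi$ be the rectangle $[-\rho,\delta_0+\rho]+i[-\rho,\rho]$. Choose a smooth function $\chi\ge0$, supported in $\Pi$ and equal to $1$ on $[0,\delta_0]$, with $|\Delta\chi|\le C\rho^{-2}$. The Poincar\'e--Lelong formula gives
\[
Z\le\frac1{2\pi}\int_\Pi\log|\widehat F|\;\Delta\chi\le C\Big(1+\frac{\delta_0}\rho\Big)\cdot\frac1{|\Pi|}\int_\Pi\big|\log|\widehat F|\big| .
\]
The first factor is bounded in $L^{16}$ by \eqref{blocks}. Parametrize $\Pi$ affinely by the unit square. Each point of the square then gives an $\mathcal F$-measurable point of $\Pi$. By Minkowski's inequality and Proposition \ref{logmoments}, the second factor has $L^{16}$ norm at most $C\log w$. This proves the first bound.

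Let $J(s)$ be the mean of $\log|\widehat F(s+i\theta)|$ over $\theta\in[0,2\pi]$. Up to an additive constant, $(k+2)s+J(s)$ is the mean of $\log|P_n|$ on the circle of radius $e^{t_k+s}$. By Jensen's formula,
\[
\frac{J(0)-J(-\rho)}\rho\le\nu_k-k-2\le\frac{J(\rho)-J(0)}\rho .
\]
The three values of $J$ have $L^{16}$ norm at most $C\log w$, and $\|1/\rho\|_{16}\le Cw$.
\end{proof}

\subsection{Linearization}

Set $r=1/100$ and define
\[
\Phi_k(\zeta)=4w^{3/2}F(\zeta/w),\qquad
L_k(\zeta)=w^{3/2}\sum_{j=1}^{n-1}(-1)^j\bar c_j(\zeta)\,(d_j-\mu_j),\qquad \bar c_j(\zeta)=e^{-\E V_j+(j-k)\zeta/w}.
\]
Consider the events $G_-=\{w\delta_-\ge2r\}$, $G_+=\{w\delta_0\ge2r\}$ and $G=G_-\cap G_+$. By \eqref{blocks} and Chebyshev's inequality, $\Prob(G^c)\le C/w$.

In this subsection $|\zeta|\le r$, and $c_j$ stands for $c_j(\zeta/w)$. Put $\tilde c_j=c_j\one_{G_+}$ for $j>k+h$, $\tilde c_j=c_j\one_{G_-}$ for $j\le k-h$, and $\tilde c_j=c_j$ otherwise. Then $\tilde c_j=c_j$ on $G$, and $\tilde c_j$ depends only on $(d_l)_{l\in A_j}$. We describe the position of $j$ by
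\[
x_j=\frac{|j-k|}w,\qquad q_j=\max\Big(1,\frac{k^*}{j^*+1}\Big).
\]
The function $l\mapsto l^*$ is concave, so $l^*\ge\min(j^*,k^*)$ on $A_j$. By \eqref{basic}, for $0<j<n$,
\begin{equation}\label{muq}
\mu_l\le Cq_j^2/w^2\qquad\text{for }l\in A_j\cup\{j\}.
\end{equation}
If $q_j>2$, then $|j-k|\ge k^*/2$, that is, $x_j\ge\sqrt\beta/2$. For these indices the factor $e^{-rx_j/2}$ absorbs any fixed power of $\beta$. Treating separately the indices with $q_j\le2$ and using $k^*=\sqrt\beta\,w$, we obtain
\begin{equation}\label{sums}
\sum_je^{-rx_j/2}q_j^s\le\begin{cases}Cw,&s=0,\\ Cw\log w,&s=1,\\ Cw^s,&s=2,4,\end{cases}
\qquad\qquad \sum_{j:\,q_j>w^{1/8}}e^{-rx_j/2}\le Cw^{7/8}.
\end{equation}

\begin{lemma}\label{envelope}
For $0\le j\le n$ we have $\|\tilde c_j\|_4+|\bar c_j|\le Cq_j^{-2}e^{-rx_j}$.
\end{lemma}

\begin{proof}
We have $|c_j|\le e^{-V_j+rx_j}$, so the claim is clear for $k-h<j\le k+h$. For any other $j$, the set $A_j$ contains the block $(k-h,k]$ or the block $(k,k+h]$. On the corresponding event $G_\pm$, this block contributes at least $(|j-k|-h)\,2r/w\ge2rx_j-1$ to $V_j$. By \eqref{blocks}, it contributes at least as much to $\E V_j$. This proves the claim when $q_j\le2$.

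Suppose that $q_j>2$. Let $A'$ be the set of indices $l$, on the same side of $n/2$ as $j$, with $j^*<l^*\le k^*/2$. It is contained in $A_j$ and disjoint from the two blocks. For $l\in A'$ we have $l^*\le n/4$, so Proposition \ref{law} and $\beta\ge1$ give
\[
|j-l|\,\mu_l\ge y_l:=\frac{2(l^*-j^*)}{l^*(l^*+1)} .
\]
Now $\sum_{A'}y_l\ge2\log q_j-C$ and $\sum_{A'}y_l^2\le C$. This gives the extra factor $Cq_j^{-2}$ for $\bar c_j$. It also gives it for $\tilde c_j$, because by \eqref{basic}
\[
\Big\|\exp\Big(-\sum_{l\in A'}|j-l|d_l\Big)\Big\|_4\le\prod_{l\in A'}(1+4y_l)^{-1/4}\le\exp\Big(-\sum_{A'}y_l+2\sum_{A'}y_l^2\Big)\le Cq_j^{-2}.\qedhere
\]
\end{proof}

\begin{prop}\label{linear}
For $|\zeta|\le r$ we have
\[
\E\big[\one_G\,|\Phi_k(\zeta)-L_k(\zeta)|\big]\le Cw^{-1/16},\qquad \E|L_k(\zeta)|^2\le C .
\]
Moreover, $L_k(0)$ has a density bounded by $C$.
\end{prop}

\begin{proof}
For $0<j<n$, let $T_j=1/w+d_j+\sum_{l\in A_j}d_l$. It bounds both $|t_j-t_k-\zeta/w|$ and $|t_{j-1}-t_k-\zeta/w|$. We claim that $\sum_{A_j}\mu_l\le Cx_jq_j/w$. If $|j-k|\le k^*/2$, each term is at most $C/w^2$, and the claim follows. Otherwise the sum is at most $C\beta/\min(j^*,k^*)\le C\beta q_j|j-k|/(k^*)^2$, which is again the claimed bound. Hence
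\begin{equation}\label{T}
\|T_j\|_4\le C\Big(\frac{(1+x_j)q_j}w+\frac{q_j^2}{w^2}\Big).
\end{equation}

On the strip $|\operatorname{Im}z|\le1$, the functions $\sigma$ and $\sigma'$ are bounded. Since $\sigma'$ is even, $|\sigma'(z)-\frac14|\le C|z|^2$ there. So $\sigma_j-\sigma_{j-1}=\frac14d_j+O(d_jT_j^2)$ for $0<j<n$. By Lemma \ref{identity}, on the event $G$,
\[
w^{-3/2}\big(\Phi_k(\zeta)-L_k(\zeta)\big)=\mathcal E_1+\mathcal E_2+\mathcal E_3,
\]
where, with all sums taken over $0<j<n$,
\[
|\mathcal E_1|\le C\Big(|c_0|+|c_n|+\sum|c_j|d_jT_j^2\Big),\qquad
\mathcal E_2=\sum(-1)^jc_j\mu_j,\qquad
\mathcal E_3=\sum(-1)^j(\tilde c_j-\bar c_j)(d_j-\mu_j).
\]

\emph{The term $\mathcal E_1$.} We have $q_0=q_n=k^*\ge w$. H\"older's inequality, Lemma \ref{envelope}, and \eqref{muq}, \eqref{sums}, \eqref{T} give
\[
\E\big[\one_G|\mathcal E_1|\big]\le\frac C{w^2}\Big(1+\sum_je^{-rx_j/2}\Big(\frac{q_j^2}{w^2}+\frac{q_j^4}{w^4}\Big)\Big)\le\frac C{w^2}.
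\]

\emph{The term $\mathcal E_2$.} Grouping consecutive terms, we get $|\mathcal E_2|\le|c_1|\mu_1+\sum_{j=1}^{n-2}|c_{j+1}\mu_{j+1}-c_j\mu_j|$. The inequality $|e^z-1|\le|z|(1+|e^z|)$ gives $|c_{j+1}-c_j|\le|c_j|T_j+|c_{j+1}|T_{j+1}$. Consecutive means $\mu_j$ are comparable, and $|\mu_{j+1}-\mu_j|\le C\mu_j/j^*$ unless $j\in\{R-1,R\}$. Thus
\[
|\mathcal E_2|\le C\sum_{j\in\{1,R-1,R\}}|c_j|\mu_j+C\sum_{j=1}^{n-1}|c_j|\mu_j\Big(T_j+\frac1{j^*}\Big).
\]
Since $1/j^*\le Cq_j/w$, the same estimates as before yield
\[
\E\big[\one_G|\mathcal E_2|\big]\le\frac C{w^2}\Big(1+\sum_je^{-rx_j/2}\Big(\frac{q_j}w+\frac{q_j^2}{w^2}\Big)\Big)\le\frac{C\log w}{w^2}.
\]

\emph{The term $\mathcal E_3$.} Its summands are orthogonal. Indeed, two distinct indices can be labelled $j,j'$ so that $j'\notin A_j\cup A_{j'}$, and then the centered variable $d_{j'}-\mu_{j'}$ is independent of $(\tilde c_j,\tilde c_{j'},d_j)$. Next,
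\[
|\tilde c_j-\bar c_j|\le(|\tilde c_j|+|\bar c_j|)\min\big(1,|V_j-\E V_j|\big)+|\bar c_j|\one_{G^c}.
\]
By independence and \eqref{muq},
\[
\|V_j-\E V_j\|_4^2\le C\sum_{l\in A_j}|j-l|^2\mu_l^2\le Cx_j^3q_j^4/w .
\]
We apply Lemma \ref{envelope}, split the sum at $q_j=w^{1/8}$, and use \eqref{sums}:
\[
\E|\mathcal E_3|^2\le\frac C{w^4}\sum_je^{-2rx_j}\Big(\min\Big(1,\frac{x_j^3q_j^4}w\Big)+\frac1w\Big)\le Cw^{-3-1/8}.
\]
The three estimates prove the first assertion.

By Lemma \ref{envelope} and \eqref{muq}, the summands of $L_k$ satisfy
\begin{equation}\label{summand}
\big\|w^{3/2}\bar c_j(\zeta)(d_j-\mu_j)\big\|_3\le Cw^{-1/2}e^{-r|j-k|/w}.
\end{equation}
This gives the second assertion. Finally, $\E V_j\le C$ for $|j-k|\le h$, by \eqref{near}, so $\Var L_k(0)\ge c$. As a sum of independent variables with log-concave densities, $L_k(0)$ has a log-concave density. Such a density is at most the inverse of the standard deviation \cite[Lemma 5.5]{LV}.
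\end{proof}

\subsection{Higher moments of the number of zeros in a window}

We can now remove the factor $\log w$ from the first bound of Corollary \ref{crude}.

\begin{defn}
Let $\eps=10^{-4}$ and $k^+=k+\lfloor\eps w_k\rfloor$. The \emph{window} at $k$ is the interval $(t_k,t_{k^+}]$, and $N_k$ is the number of zeros of $t\mapsto P_n(-e^t)$ in it. Equivalently, $N_k$ is the number of zeros of $\Phi_k$ in $(0,\ell_k]$, where $\ell_k=w_k(t_{k^+}-t_k)$.
\end{defn}

\begin{prop}\label{window}
We have $\|N_k\|_4\le C$.
\end{prop}

\begin{proof}
By \eqref{near}, $\E\ell_k\le16\eps<r/4$ and $\Var\ell_k\le C/w$. Let $\Omega$ be the event that
\[
\ell_k\le r/4,\qquad \sup_{D_{r/2}}|\Phi_k-L_k|\le w^{-1/32},\qquad |L_k(0)|\ge2w^{-1/32}.
\]
We apply the second inequality in \eqref{jensen} to $\one_G(\Phi_k-L_k)$. With Proposition \ref{linear} and Markov's inequality, this gives
\begin{equation}\label{omega}
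\Prob(\Omega^c)\le Cw^{-1/32}.
\end{equation}
Since $N_k\le Z$, Corollary \ref{crude} gives $\|N_k\one_{\Omega^c}\|_4\le\|Z\|_8\,\Prob(\Omega^c)^{1/8}\le C$. On $\Omega$, by \eqref{jensen},
\[
N_k\le\log_2\frac{2\big(1+\sup_{D_{r/2}}|L_k|\big)}{|L_k(0)|}.
\]
The numerator has bounded mean and $L_k(0)$ has bounded density, so the right-hand side is bounded in $L^4$.
\end{proof}

\section{Proof of Theorem \ref{thmP}}\label{secP}

We first find the contribution of one window. Put
\[
e_k=\frac{\sqrt{4\beta-3}}{2\pi}\,\Big|\log\frac{(k^+)^*}{k^*}\Big| .
\]
These numbers are bounded, because $k^+-k\le\eps k^*/\sqrt\beta$.

\begin{prop}\label{limit}
Let $k=k(n)$ satisfy $w_k\to\infty$ and $k^*/n\to0$. Then $\E N_k-e_k\to0$. If $k'$ is a second such sequence and $|k-k'|/\min(w_k,w_{k'})\to\infty$, then $\Cov(N_k,N_{k'})\to0$.
\end{prop}

\begin{proof}
It suffices to prove each assertion along a further subsequence of any given subsequence. So we may assume that $k$ stays on one side of $n/2$ and that $\pm\beta^{-1/2}\to\gamma\in[-1,1]$, where the sign is $+$ on the left side and $-$ on the right side. Formulas at $\gamma=0$ are understood by continuity. Write $w=w_k$.

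Fix a real number $u$ with $1+\gamma u>0$, and let $j=k+\lfloor uw\rfloor$. For large $n$, the indices $j$ and $k$ lie on the same side of $R$, and $j^*/k^*\to1+\gamma u$. By Proposition \ref{law} and \eqref{V}, we have $\Var d_j=\mu_j^2$ and
\[
w^2\mu_j\to\frac2{(1+\gamma u)^2},\qquad
\E V_j\to V(u):=\int_0^u\frac{2(u-s)}{(1+\gamma s)^2}\,ds=\frac2{\gamma^2}\big(\gamma u-\log(1+\gamma u)\big).
\]
If $1+\gamma u<0$, then $j\notin[0,n]$ for large $n$. By \eqref{summand} and dominated convergence, for $x,y\in[-r,r]$,
\[
\E L_k(x)L_k(y)\to K(x,y)=4\int_{1+\gamma u>0}\frac{e^{-2V(u)+(x+y)u}}{(1+\gamma u)^4}\,du .
\]
For $\gamma=0$, this is a constant multiple of $e^{(x+y)^2/8}$. For $\gamma\ne0$, the substitution $s=1+\gamma u$ gives a Gamma integral, and $K$ is a constant multiple of
\[
e^{-(x+y)/\gamma}\big(4-\gamma(x+y)\big)^{3-4/\gamma^2}.
\]
In both cases,
\[
\partial_x\partial_y\log K(x,y)\big|_{y=x}=\frac{4-3\gamma^2}{(4-2\gamma x)^2}.
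\]
We also have, in probability,
\[
\ell_k\to\ell=\int_0^\eps\frac{2\,ds}{(1+\gamma s)^2}=\frac{2\eps}{1+\gamma\eps}.
\]

By \eqref{summand}, the sum of the third absolute moments of the summands of $L_k$ is $O(w^{-1/2})$. By \eqref{omega}, $\Phi_k-L_k\to0$ in probability, uniformly on $D_{r/2}$. So Lemma \ref{gauss} applies in the interior of this disc. It shows that $N_k$ converges in law to a variable with mean
\[
\frac{\sqrt{4-3\gamma^2}}\pi\int_0^\ell\frac{dx}{4-2\gamma x}=\frac{\sqrt{4-3\gamma^2}}{2\pi}\cdot\frac{\log(1+\gamma\eps)}\gamma=\lim e_k .
\]
By Proposition \ref{window}, the means converge as well. This proves the first assertion.

For the second, assume that $w\le w'=w_{k'}$. By \eqref{summand},
\[
|\E L_k(x)L_{k'}(y)|\le\frac C{\sqrt{ww'}}\sum_je^{-r|j-k|/w-r|j-k'|/w'}\le C\sqrt{\frac w{w'}}\;e^{-r|k-k'|/(2w')}\le C\sqrt{\frac w{|k-k'|}}\to0 .
\]
By Lemma \ref{gauss}, the limits of $N_k$ and $N_{k'}$ are independent. Proposition \ref{window} shows that $N_kN_{k'}$ is bounded in $L^2$, so the covariance tends to $0$.
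\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $\Lambda=\log(n/\sqrt\beta)$, which tends to infinity. Set $k_0=\lceil2w_*\sqrt\beta\rceil$ and $k_{i+1}=k_i^+$, and stop at the first $m$ with $k_m\ge n-k_0$. Then $k_0/2\le n-k_m\le k_0$. So all the widths $w_{k_i}$ are at least $w_*$, and the first and last ones are bounded. The windows at $k_0,\dots,k_{m-1}$ form a partition of $(t_{k_0},t_{k_m}]$. Hence
\[
0\le\NR(P_n)-\sum_{i<m}N_{k_i}\le\nu_{k_0}+(n-\nu_{k_m}).
\]
By Corollary \ref{crude}, the right-hand side has $L^2$ norm $O(\sqrt\beta)$.

Each step, except possibly the one that crosses $n/2$, changes $\log k_i^*$ by an amount between $c/\sqrt\beta$ and $C/\sqrt\beta$. Consequently $m=O(\sqrt\beta\,\Lambda)$, and all but $O(\sqrt\beta\log\Lambda)$ of the indices belong to
\[
B_n=\{i<m:\ w_{k_i}\ge\Lambda,\ k_i^*\le n/\Lambda\}.
\]
By concavity of $k\mapsto w_k$, we have $|k_i-k_{i'}|\ge c\,|i-i'|\min(w_{k_i},w_{k_{i'}})$. Propositions \ref{window} and \ref{limit} therefore allow us to apply Lemma \ref{average} with $M_n=\sqrt\beta\,\Lambda$. We get
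\[
\Big\|\NR(P_n)-\sum_{i<m}e_{k_i}\Big\|_2=o(\sqrt\beta\,\Lambda).
\]
The sum of the $e_{k_i}$ telescopes on each side of $n/2$, and equals $\frac1\pi\sqrt{4\beta-3}\,(\Lambda+O(1))$. This proves the theorem conditionally on $R=R_n$. The sequence $R_n\in[n/3,2n/3]$ was arbitrary, so the convergence is uniform over these values, and we may average over $R$.
\end{proof}

\begin{rem}
On the other side of the threshold, when $\beta/n^2\to\infty$, we have $\NR(P_n)/n\to1$ in probability. Indeed, suppose that $d_j>\log4$, and let $t=(t_{j-1}+t_j)/2$. The $j$-th term of $P_n(-e^t)$ is then more than twice as large as each of its neighbours. The terms decrease in modulus and alternate in sign on both sides, so $P_n(-e^t)$ has the sign $(-1)^j$. By Proposition \ref{law}, $\Prob(d_j\le\log4)\to0$ uniformly in $j$.
\end{rem}

\section{Proof of Theorem \ref{thmQ}}\label{secQ}

We now assume that $1\le\beta\le n$. Write $U_j=e^{-E_j}$, where the $E_j$ are independent exponential variables of mean $1$, and set
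\[
g_j(\theta)=e^{-\beta E_j-\theta j},\qquad f(\theta)=Q_n(-e^{-\theta})=\sum_{j=0}^n(-1)^jg_j(\theta),\qquad f_j=f-(-1)^jg_j .
\]
Let $N(I)$ be the number of zeros of $f$ in an interval $I$. Almost surely, $f(0)\ne0$ and all the zeros are simple. Reversing the coefficients preserves the law of $Q_n$, so $N(-\infty,0)$ and $N(0,\infty)$ have the same law. We study the latter. As before, we begin with a bound on the lower tail of the logarithm.

\begin{lemma}\label{smallball}
Let $\theta>0$, $m\ge\max(1,4\theta)$ and $0\le j\le n$. Each of the three quantities $|f(\theta)|$, $|f_j(\theta)|$ and $\max_{l\ne j}g_l(\theta)$ is at most $e^{-m}$ with probability at most
\[
e^{-m^2/(32\beta\theta)}+Ce^{-m/4}.
\]
\end{lemma}

\begin{proof}
There are at least $\min(n,m/(8\theta))$ indices $l\ne j$ with $\theta l\le m/4$. Since $n\ge\beta$, the probability that none of them satisfies $\beta E_l\le m/4$ is at most $e^{-m/4}+e^{-m^2/(32\beta\theta)}$.

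Otherwise, let $l$ be the first one that does. Then $g_l\ge e^{-m/2}$. Conditionally on $l$ and on all the other variables, $\beta E_l$ has density at most
\[
\frac1{\beta(1-e^{-m/(4\beta)})}\le\frac1\beta+\frac4m\le5 .
\]
So $g_l$ has conditional density at most $5e^{m/2}$. It falls in a given interval of length $2e^{-m}$ with conditional probability at most $10e^{-m/2}$.
\end{proof}

\subsection{The Gaussian range}

\begin{prop}\label{Qgauss}
We have $\big\|N(0,1/\beta]-\frac1{2\pi}\log(n/\beta)\big\|_2=o(\log n)$.
\end{prop}

\begin{proof}
For $1/n\le\theta\le1/\beta$, put $\kappa=\beta\theta\le1$ and $\Phi_\theta(\zeta)=\sqrt\kappa\,f(\theta(1+\zeta))$. The $p$-th moment of $U_j^\beta$ is $1/(p\beta+1)$, so its variance lies between $c/\beta$ and $C/\beta$. Summing geometric series, we find for $|\zeta|\le1/2$ that
\[
|\E\Phi_\theta(\zeta)|\le C\sqrt\kappa,\qquad \E|\Phi_\theta(\zeta)|^2\le C,\qquad \Var\Phi_\theta(0)\ge c,
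\]
and that the third absolute moments of the centered summands add up to at most $C\sqrt\kappa$.

By the Berry--Esseen theorem, $\Prob(|\Phi_\theta(0)|\le e^{-m})\le C(e^{-m}+\sqrt\kappa)$ for $m\ge0$. This is at most $Ce^{-m/2}$ when $e^{-m}\ge\kappa$. When $e^{-m}<\kappa$, the event implies $|f(\theta)|\le e^{-m/2}$, and we use Lemma \ref{smallball}. In all cases
\[
\Prob\big(|\Phi_\theta(0)|\le e^{-m}\big)\le Ce^{-cm}.
\]
By \eqref{jensen}, $\|N(\theta,9\theta/8]\|_4\le C$. For $\theta=1/n$ and $n$ large, the bound on $\E|\Phi_\theta|^2$ holds on all of $D_4$, so also $\|N(0,1/n]\|_4\le C$.

Suppose now that $\kappa\to0$ and $n\theta\to\infty$. Along a subsequence, $\beta\Var U_j^\beta$ tends to some $v>0$. Lemma \ref{gauss} applies to $\Phi_\theta$ and its centered version, with $K(x,y)=v/(2+x+y)$ and $\ell=1/8$. Together with the $L^4$ bound, it gives
\[
\E N(\theta,9\theta/8]\to\frac1{2\pi}\log\frac98 .
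\]
For two such sequences $\theta,\theta'$, the covariance of $\Phi_\theta(x)$ and $\Phi_{\theta'}(y)$ is at most $C\sqrt{\theta\theta'}/(\theta+\theta')$. So the covariance of the two numbers of zeros tends to $0$ when $\theta/\theta'\to0$.

Cut $(1/n,1/\beta]$ at the points $(9/8)^i/n$. All but $O(\log\log n)$ of the resulting intervals lie in $[n^{-1}\log n,(\beta\log n)^{-1}]$. Lemma \ref{average}, with $M_n=\log n$, concludes the proof.
\end{proof}

\subsection{The range of a dominant term}

For $1/\beta\le\theta\le\beta$, put
\[
p=\sqrt{\beta/\theta},\qquad s=\sqrt{\beta\theta},\qquad (\xi_l,\eta_l)=(l/p,\;pE_l).
\]
Then $p\ge1$, $s\ge\max(1,\theta)$, $n/p\ge s$, and $g_l(\lambda\theta)=e^{-s(\lambda\xi_l+\eta_l)}$ for $\lambda\ge1$.

Suppose that $p,s\to\infty$. The points $(\xi_l,\eta_l)$, marked with the signs $(-1)^l$, then converge in law on bounded sets to a Poisson process of intensity $1$ on the quadrant, with independent fair signs. Fix $\lambda\ge1$, let $J$ be the index that minimizes $\lambda\xi_l+\eta_l$, and let $z_1<z_2$ be the two smallest values. The pair $(z_1,z_2)$ converges in law to a pair of almost surely distinct numbers. The sum $\Sigma=\sum_l(1+\xi_l)e^{-\lambda\xi_l-\eta_l}$ has bounded mean. Hence
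\begin{equation}\label{dominant}
\sum_{l\ne J}(1+\xi_l)\frac{g_l(\lambda\theta)}{g_J(\lambda\theta)}\le e^{z_2-s(z_2-z_1)}\,\Sigma\longrightarrow0\qquad\text{in probability}.
\end{equation}
All of this remains true if one prescribed index is omitted.

\begin{prop}\label{Qupper}
We have $\E N(1/\beta,\beta]\le\frac13\log\beta+o(\log n)$.
\end{prop}

\begin{proof}
Let $S_j=\sum_{l\ne j}g_l$. We share each zero among the indices $j$ with the weights $g_j/(g_j+S_j)$, which add up to $1$. Fix $j$ and condition on $(E_l)_{l\ne j}$. A point $\theta$ is a zero of $f$ exactly when
\[
(-1)^jf_j(\theta)<0\qquad\text{and}\qquad E_j=\psi_j(\theta):=-\frac{\theta j+\log|f_j(\theta)|}\beta .
\]
At such a point $g_j=|f_j|$, and $\beta|\psi_j'|=|jf_j+f_j'|/|f_j|$. The density of $E_j$ is at most $\one_{(0,\infty)}$. We integrate over $E_j$ with the change of variables formula for $\psi_j$, and then sum over $j$. Since $1/\beta=1/(\theta p^2)$, we obtain
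\begin{equation}\label{intensity}
\E N(1/\beta,\beta]\le\int_{1/\beta}^\beta\frac1p\sum_{j=0}^n\E W_j(\theta)\,\frac{d\theta}\theta,\qquad
W_j=\frac{|jf_j+f_j'|}{p\,(|f_j|+S_j)}\;\one\big\{(-1)^jf_j<0,\ |f_j|<e^{-s\xi_j}\big\}.
\end{equation}

We first bound $W_j$. The fraction in its definition is at most $\xi_j+X_j$, where $X_j=\sum_{l\ne j}\xi_lg_l/S_j$. For $x\ge0$,
\[
\E\sum_{l:\,\xi_l>x}\xi_lg_l\le\frac{e^{-sx/2}}{p\beta}\sum_{l\ge1}le^{-\theta l/2}\le\frac{4e^{-sx/2}}{p\beta\theta^2}=\frac{4e^{-sx/2}}{s^3}.
\]
By Markov's inequality and Lemma \ref{smallball},
\[
\Prob(X_j>x+1)\le\Prob(S_j\le e^{-sx/4})+4e^{-sx/4}\le Ce^{-cx}.
\]
The same lemma gives $\Prob(|f_j|<e^{-s\xi_j})\le Ce^{-c\xi_j}$. By H\"older's inequality,
\begin{equation}\label{Wbound}
\|W_j\|_2\le Ce^{-c\xi_j}.
\end{equation}
In particular, $p^{-1}\sum_j\E W_j\le C$ on the whole range of $\theta$.

Now let $p,s\to\infty$. Let $(X,Y)$ be the point of the limiting Poisson process with the smallest sum of coordinates, and put $H=X+Y$. Then $\Prob(H>z)=e^{-z^2/2}$, and given $H$, the variable $X$ is uniform on $[0,H]$. If $\xi_j\to x$, then \eqref{dominant}, with the index $j$ omitted, shows that $W_j$ converges in law to
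\[
\tfrac12|x-X|\,\one_{\{x<H\}}\,B,
\]
where $B$ is an independent Bernoulli variable of mean $\frac12$. By \eqref{Wbound}, we may pass to the limit in the expectations and in the sum:
\[
\frac1p\sum_j\E W_j\longrightarrow\frac14\,\E\int_0^H|x-X|\,dx=\frac{\E H^2}{12}=\frac16 .
\]
This convergence holds along every sequence with $p,s\to\infty$, so it is uniform for $\theta\in[\beta^{-1}\log n,\beta/\log n]$. The remaining values of $\theta$ contribute $O(\log\log n)$ to \eqref{intensity}.
\end{proof}

\begin{prop}\label{Qdominant}
We have $\E\big|N(1/\beta,\beta]-\frac13\log\beta\big|=o(\log n)$.
\end{prop}

\begin{proof}
Fix $\lambda>1$. Consider the integers $i$ such that $[\lambda^i,\lambda^{i+1}]\subset[\beta^{-1}\log n,\beta/\log n]$, and let $I_i$ be the indicator of the event $f(\lambda^i)f(\lambda^{i+1})<0$. Take $\theta=\lambda^i$. By \eqref{dominant}, outside an event of probability $o(1)$, we have $I_i=1$ exactly when the minimizers of $\xi_l+\eta_l$ and of $\lambda\xi_l+\eta_l$ have opposite parities.

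A point $(x,y)$ of the Poisson process minimizes both linear forms when the union of two triangles contains no other point. This union has area $(\lambda x^2+2xy+y^2)/2$. So the two minimizers coincide with probability
\[
\int_0^\infty\!\!\int_0^\infty e^{-(\lambda x^2+2xy+y^2)/2}\,dx\,dy=\int_0^\infty\frac{du}{\lambda+2u+u^2}=1-\frac{\lambda-1}3+O\big((\lambda-1)^2\big).
\]
Distinct points have opposite signs with probability $\frac12$. Hence $\E I_i$ tends to a number $\varphi(\lambda)$, and $\varphi(\lambda)/\log\lambda\to\frac16$ as $\lambda\downarrow1$.

Given $\delta>0$, choose $A$ so large that, with limiting probability at least $1-\delta$, both minimizers have indices in $[p/A,Ap]$. Outside an event of probability $\delta+o(1)$, the variable $I_i$ then agrees with an indicator that depends only on the $E_l$ with $l$ in this range. The ranges attached to $i$ and $i'$ are disjoint when $|i-i'|$ is large. Since $\delta$ is arbitrary, $\Cov(I_i,I_{i'})\to0$ when $|i-i'|\to\infty$. By Lemma \ref{average},
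\[
\Big\|\sum_iI_i-\frac{2\varphi(\lambda)}{\log\lambda}\log\beta\Big\|_2=o(\log n).
\]
The variable $N(1/\beta,\beta]-\sum_iI_i$ is nonnegative, so its $L^1$ norm is its mean, which Proposition \ref{Qupper} bounds from above. Since $\log\beta\le\log n$, we obtain
\[
\limsup_{n\to\infty}\frac{\E\big|N(1/\beta,\beta]-\frac13\log\beta\big|}{\log n}\le2\,\Big|\frac13-\frac{2\varphi(\lambda)}{\log\lambda}\Big| .
\]
We conclude by letting $\lambda\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQ}]
We have $|Q_n|\le2$ on $D_{1/2}$ and $Q_n(0)=e^{-\beta E_0}$. By Jensen's formula,
\[
\E N(\beta,\infty)\le\frac{\log2+\beta}{\beta-\log2}\le C .
\]
Together with Propositions \ref{Qgauss} and \ref{Qdominant}, this gives
\[
\E\Big|N(0,\infty)-\frac13\log\beta-\frac1{2\pi}\log\frac n\beta\Big|=o(\log n).
\]
The same estimate holds for $N(-\infty,0)$, and the theorem follows by adding the two.
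\end{proof}

\end{document}
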